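# Degrees of Chern–Simons Link Invariants for Any Compact Simple Group and Any Representation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the highest and lowest degrees of the Chern–Simons invariant of every two-bridge link and every fibered alternating link, for all compact simple groups and all irreducible representations. No duality matrix is needed. The span is an explicit linear function of crossing number and braid index, and both extreme coefficients are $\pm1$. For links on any number of strands we prove one inequality that contains the Kauffman–Murasugi–Thistlethwaite and Morton–Franks–Williams span bounds, and we determine all cases of equality.

&nbsp;

Chern–Simons theory assigns an invariant $V_R[L]$ to an oriented link $L$ and a representation $R$ of a compact group $G$ [1, 2]. Rama Devi, Govindarajan and Kaul [3] expressed the invariants of links built on four strands through braid eigenvalues and duality matrices. They wrote these matrices out for two representations of $SU(N)$, and left links on more strands open. Later closed formulas treat special families, such as one-row or one-column colours [4, 5] and rectangular colours on double twist knots [6]. For general $G$ and $R$, the four-strand expression is a signed sum of Racah coefficients. It does not even show that the invariant differs from that of the unknot.

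The degree of $V_R$ is also understood mainly in special cases. The span of the Jones polynomial is bounded by the crossing number, with equality for alternating links [7], and this extends to all colours of $SU(2)$ [8]. There is a similar bound for the Kauffman polynomial [9]. The HOMFLY polynomial obeys a bound in terms of Seifert circles [10], which gives the braid index of two-bridge and fibered alternating links [11] and has coloured versions [12]. In higher rank, the closest results we know concern torus knots in rank two [13], positive links in the defining representation of $SU(3)$ [14], and the tails of one-column coloured HOMFLY polynomials of two-bridge knots [15].

Here $G$ is any compact simple group and $R$ is any nontrivial irreducible representation, placed on all components. For a semi-simple group the invariant is a product over the simple factors. Let $\lambda$ and $\bar\lambda$ be the highest weights of $R$ and $\bar R$, let $\rho$ be the Weyl vector, and let $\nu$ be the dominant weight in the Weyl orbit of $\lambda-\bar\lambda$. With long roots of square length 2, put

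$$p=(\lambda,\lambda),\quad \bar p=(\lambda,\bar\lambda),\quad \kappa=p+\bar p,\quad h=2(\lambda,\rho),\quad e=(\nu,\rho). \tag{1.1}$$

Then $\kappa>0$ and $0\le e\le h$. We have $e=0$ if $R$ is self-conjugate and $e>0$ if $R$ is complex. These numbers are the same for $R$ and $\bar R$.

We measure degrees in $v=q^{-1/2}$, with $q$ as in [3]. For every connected reduced diagram with $c$ crossings and $s$ Seifert circles we prove

$$\operatorname{span}V_R[L]\ \le\ c\,\kappa+(c+2)(h-e)+2s\,e. \tag{1.2}$$

For self-conjugate $R$, the links with a diagram attaining equality are exactly the non-split alternating links. For complex $R$, they are exactly the fibered alternating links. For two-bridge links, equality holds when $c$ is the crossing number and $s$ is replaced by the braid index.

The method is to estimate operator norms at large real $v$. This is Kashiwara's crystal limit [16], although no crystal theory is used. Our words with only positive half twists are Legendrian fronts, as used for alternating and adequate links in [17]. Our treatment of lone crossings and Murasugi sums has counterparts for the HOMFLY polynomial in [18].

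Section 2 gives the estimates. Section 3 treats four-strand plats. Section 4 proves (1.2), and Section 5 finds the cases of equality. Examples are in Section 6 and conclusions in Section 7. The Appendix supplies a lemma on plane graphs.

## 2. Braid matrices at large $v$

We take the quantum group construction [2] as the definition. Let $J(D)$ be the invariant of an oriented diagram $D\subset S^2$ in blackboard framing. If $D$ has $c_\pm$ crossings of sign $\pm$ and $w=c_+-c_-$, then

$$V_R[L]=v^{-w(p+h)}J(D). \tag{2.1}$$

This is a finite integer combination of rational powers of $v$ [19]. Write $\deg$ for the largest exponent. Mirror reflection inverts $v$, so the span is $\deg J(D)+\deg J(D^!)$, where $D^!$ is the mirror diagram.

The quantum dimension of the irreducible module of highest weight $\xi$ satisfies $d_\xi\sim v^{2(\xi,\rho)}$ as $v\to\infty$. The unknot has value $d=d_\lambda$. The invariant is multiplicative under split union, and $J(D_1\#D_2)=J(D_1)J(D_2)/d$.

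Read from bottom to top, a generic plane diagram is a *word* in cups, caps and half twists $\sigma^{\pm1}$. Rising strands carry $R$ and falling strands carry $\bar R$. A half twist is *parallel* if its two strands run in the same direction. Deleting a parallel half twist is the Seifert smoothing of that crossing.

For real $v>1$ we use the standard unitary structure [20]. Modules are Hilbert spaces, with orthogonal weight spaces and orthogonal isotypic projectors $P_\xi$. Write $|+\rangle$ and $|-\rangle$ for the unit highest and lowest weight vectors on any strand. Put $C_\xi=\frac12(\xi,\xi+2\rho)$. On strands with highest weights $\alpha,\alpha'$,

$$\sigma^*\sigma=\sum_\xi v^{2(C_\xi-C_\alpha-C_{\alpha'})}P_\xi,\qquad \sigma|{\pm}{\pm}\rangle=v^{(\alpha,\alpha')}|{\pm}{\pm}\rangle. \tag{2.2}$$

A parallel $\sigma$ is self-adjoint. With the appropriate one of the two opposite coproducts, a cup of either orientation is

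$$\cup=\sum_i v^{(\mu_i,\rho)}\,x_i\otimes\bar x_i. \tag{2.3}$$

Here $x_i$ and $\bar x_i$ are orthonormal bases with weights $\mu_i$ and $-\mu_i$. Caps are the adjoints of cups. Sliding a strand past an extremum gives

$$\sigma_1^{\pm1}(1\otimes\cup)=\sigma_2^{\mp1}(\cup\otimes1),\qquad (1\otimes\cap)\sigma_1^{\pm1}=(\cap\otimes1)\sigma_2^{\mp1}. \tag{2.4}$$

We also need a theorem of Parthasarathy, Ranga Rao and Varadarajan [21]: the representation $\nu$ occurs once in $R\otimes R$, and $\nu$ is a weight of every other constituent $\xi$. Hence $|\xi|>|\nu|$ and $(\xi,\rho)>e$ for those constituents.

Since $|\nu|^2=2p-2\bar p$, equation (2.2) gives the following norms. Each is attained in one channel only.

| letter | strands | crossing sign | norm | channel |
|---|---|---|---|---|
| $\sigma$ | parallel | $+$ | $v^{p}$ | $2\lambda$ |
| $\sigma$ | antiparallel | $-$ | $v^{\bar p}$ | $\lambda+\bar\lambda$ |
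| $\sigma^{-1}$ | parallel | $-$ | $v^{\bar p+h-e}$ | $\nu$ |
| $\sigma^{-1}$ | antiparallel | $+$ | $v^{p+h}$ | $0$ |

For two falling strands the channels are conjugated. Cups and caps have norm $\sqrt d\sim v^{h/2}$.

A hat will denote a letter divided by its norm. We write $x\approx y$ if $\|x-y\|\to0$ as $v\to\infty$, and $x\simeq y$ if this holds up to a phase. Thus $\hat\cup\simeq|{+}{-}\rangle$. On parallel strands, $\hat\sigma\approx P_{2\lambda}$ and $\widehat{\sigma^{-1}}\approx\pm P_\nu$.

**Two limits.** Close the right strand of the projector $1-P_{2\lambda}$. The result is the scalar $(d^2-d_{2\lambda})/d=o(v^h)$. By (2.3) and positivity, this scalar is at least $v^h\|(1-P_{2\lambda})(x\otimes|+\rangle)\|^2$ for every unit vector $x$. Closing the left strand gives the corresponding bound for $|-\rangle\otimes x$. So on parallel strands, uniformly in $x$,

$$\hat\sigma(x\otimes|+\rangle)\approx x\otimes|+\rangle,\qquad \hat\sigma(|-\rangle\otimes x)\approx|-\rangle\otimes x. \tag{2.5}$$

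Next, for all orientations,

$$\widehat{\sigma^{-1}}\,|{+}{-}\rangle\simeq|{+}{-}\rangle. \tag{2.6}$$

For antiparallel strands this holds because $|{+}{-}\rangle\simeq\hat\cup$. For parallel strands consider the vector

$$\psi=\hat\sigma_1(|+\rangle\otimes\hat\cup)=v^{-\bar p}\sigma_2^{-1}(\hat\cup\otimes|+\rangle)\ \in\ \bar R\otimes R\otimes R.$$

The first expression shows that $\psi\simeq|{+}{+}{-}\rangle$. Let $N_\xi$ be the multiplicity of $\xi$ in $R\otimes R$. Closing one strand of $P_\xi$ gives $N_\xi d_\xi/d$, so the second expression gives

$$\|(1\otimes P_\xi)\psi\|^2=v^{4C_\lambda-2C_\xi-2\bar p}\,\frac{N_\xi d_\xi}{d^2}\sim N_\xi\,v^{|\nu|^2-|\xi|^2}.$$

Only $\xi=\nu$ survives. Hence $P_\nu|{+}{-}\rangle\approx|{+}{-}\rangle$, which proves (2.6).

**Closed words.** Let a word $W$ for $D$ have $u$ cups and $n$ letters $\sigma^{-1}$, of which $n'$ are parallel. The product of the norms of its letters is asymptotic to $v^{\beta(W)}$, where

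$$\beta(W)=c_+p+c_-\bar p+(u+n)h-n'e. \tag{2.7}$$

Thus $\deg J(D)\le\beta(W)$. The coefficient $\ell(W)$ of $v^{\beta(W)}$ is the limit of the normalized word. It is an integer of modulus at most one.

Suppose $\ell(W)\ne0$. Then the state at every level of the normalized word has norm tending to one. A parallel half twist is asymptotically plus or minus an orthogonal projector. Since it preserves the norm of the state in the limit, it acts on that state by a sign.

There is a second way to see that a crossing acts trivially. By (2.3) and Schur's lemma, a fraction $v^h/d\to1$ of the squared norm of any invariant vector has $|+\rangle$ on the first strand. The same fraction has $|-\rangle$ on the last strand.

The state at a given level is a tensor product of invariant vectors, one for each connected piece of the diagram below that level. Suppose adjacent strands $j,j+1$ belong to different pieces. By planarity, either $j$ is last in its piece or $j+1$ is first in its piece. By (2.5), inserting a parallel $\hat\sigma_j$ then leaves the state asymptotically unchanged. Applying this from bottom to top gives part (c) of our first result.

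**Theorem 1.** *Let $W$ be a word for $D$.*

*(a) $\deg J(D)\le\beta(W)$, and $\ell(W)\in\{0,1,-1\}$.*

*(b) If $\ell(W)\neq0$, deleting any set of parallel half twists changes $\ell$ at most by a sign.*

*(c) Delete a set of parallel letters $\sigma$. If the two strands of each deleted letter lie in different connected components of the resulting diagram, then $\ell$ is unchanged.*

## 3. Links obtained from four strands

Let $\Omega=(1\otimes\cup\otimes1)\cup$ be a pair of nested cups. Take the standard alternating four-plat of a two-bridge link and carry its uncrossed strand through infinity. This shows that every two-bridge link, other than the unknot and the unlink, has a reduced alternating diagram

$$\Omega^*\,\sigma_1^{m_0}\sigma_2^{-n_1}\sigma_1^{m_1}\cdots\sigma_2^{-n_k}\sigma_1^{m_k}\,\Omega,\qquad m_i,n_j\ge1, \tag{3.1}$$

with $m_0\ge2$ if $k=0$. Give it any orientation.

We have $\hat\Omega\simeq|{+}{+}{-}{-}\rangle$. By (2.2) and (2.6), the normalized letters $\sigma_1$, $\sigma_3$ and $\sigma_2^{-1}$ all preserve this ket up to a phase in the limit. So every word in these three letters, closed by $\Omega$ and $\Omega^*$, has $\ell=\pm1$. This gives the degree of (3.1).

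For the mirror image, apply $\sigma_1^{-1}\Omega=\sigma_2(\cup\otimes\cup)$ at the bottom and its adjoint at the top. Then carry the fourth strand through infinity to the far left. The result is a word in $\sigma_3$ and $\sigma_2^{-1}$ between nested cups and caps, so again $\ell=\pm1$. Its letters $\sigma_2^{-1}$ come from the letters $\sigma_1$ of (3.1) other than the first and last. Equations (2.1) and (2.7) now give both degrees.

**Theorem 2.** *For the link (3.1), put $m=\sum m_i$ and $n=\sum n_j$. Let $n'$ count the parallel letters $\sigma_2^{-1}$. Let $m'$ count the parallel letters $\sigma_1$, omitting the first and last half twists of the word. For every $G$ and $R$,*

$$\max\deg V_R=c_-\kappa+(n+2-w)h-n'e,\qquad \min\deg V_R=-c_+\kappa-(m+w)h+m'e. \tag{3.2}$$

*Both extreme coefficients are $\pm1$.*

## 4. A bound for any number of strands

Let $D$ be connected and *reduced*, that is, without nugatory crossings, and let $c>0$. Regard $D$ as a four-valent plane graph. By the Appendix, it can be drawn so that:

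- every edge is monotone;
- exactly one vertex has no edge below it (the *source*), and exactly one has no edge above it (the *sink*);
- every Seifert circle has one minimum and one maximum.

Call such a drawing *good*.

Call a vertex *plain* if it has two lower edges and its strands are parallel. Equivalently, both Seifert circles pass monotonically through it. Let $n_\parallel$ count the plain vertices, $n_a$ the other vertices with two lower edges, and $n_o$ those with one or three lower edges. Counting vertices, and then extrema of Seifert circles, gives

$$c=2+n_o+n_a+n_\parallel,\qquad 2s=4+n_o+2n_a.$$

Therefore

$$n_\parallel=c+2-2s+n_a. \tag{4.1}$$

We turn the drawing into words $W$ for $D$ and $W^!$ for $D^!$. A vertex with two lower edges is a half twist. A vertex with one or three lower edges is a half twist together with one cup or cap. The source and the sink each need two cups or caps.

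Whenever a cup or cap is present, (2.4) lets us choose the half twist to be $\sigma$ and not $\sigma^{-1}$. We make this choice separately in $W$ and $W^!$.

By the table of norms, the contribution of a vertex to $\beta(W)+\beta(W^!)$ is $\kappa+2h$ for the source or sink, $\kappa+h-e$ for a plain vertex, and $\kappa+h$ otherwise. Hence

$$\operatorname{span}V_R\le\beta(W)+\beta(W^!)=c\kappa+(c+2)h-n_\parallel e. \tag{4.2}$$

Together with (4.1), this proves the following.

**Theorem 3.** *For every connected reduced diagram, and every $G$ and $R$,*

$$\operatorname{span}V_R\le c\,\kappa+(c+2)(h-e)+e\,\min(2s,\;c+2). \tag{4.3}$$

*In particular, (1.2) holds.*

## 5. Diagrams that attain the bound

Call a connected reduced diagram *tight* if equality holds in (1.2). In that case $\ell(W)$ and $\ell(W^!)$ are nonzero for every good drawing. Under connected sum, each side of (1.2) adds and then loses $2h$. So a diagram is tight exactly when its prime summands are. Here "prime" refers to the diagram.

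### Self-conjugate representations

Let $s_A$ and $s_B$ count the circles in the two extreme Kauffman states. We use two standard facts [22]:

- $s_A+s_B\le c+2$, with equality exactly for connected sums of alternating diagrams.
- In a reduced alternating diagram, no crossing joins a circle of either extreme state to itself.

Identify $\bar R$ unitarily with $R$. Rotate each $\sigma^{-1}$ in $W$ and $W^!$ into a $\sigma$, at the cost of one cup and one cap. Since $e=0$, this does not change $\beta$. By (4.2), the numbers of cups now satisfy $u+u^!=c+2$. Deleting all half twists from $W$ leaves the $A$-state, so $u\ge s_A$. Likewise $u^!\ge s_B$.

By (2.5), $\hat\sigma$ asymptotically fixes $|{+}{+}\rangle$, $|{-}{-}\rangle$ and $|{-}{+}\rangle$. It sends $|{+}{-}\rangle\simeq\hat\cup$ to zero. Label each monotone arc of the $A$-state $+$ or $-$ according as it leaves its cup on the left or the right. Then $\ell(W)\ne0$ exactly when every cap, and no half twist, meets the labels $+-$.

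Suppose $\ell(W)\neq0$. Orient the $+$ arcs upward and the $-$ arcs downward. Every extremum then turns clockwise. A simple closed curve has rotation number $\pm1$, so each circle has just one cup, and $u=s_A$. Thus a tight diagram has $s_A+s_B=c+2$.

Conversely, let $D$ be alternating. Then $s_A+s_B=c+2$ forces $u=s_A$. Each circle therefore consists of a left arc labelled $+$ and a right arc labelled $-$, and all caps meet $+-$. If two adjacent arcs labelled $+-$ lay on different circles, those circles would intersect. So they lie on the same circle, and no crossing joins them. Hence $\ell(W)\ne0$. The same holds for $W^!$, and $D$ is tight.

### Seifert graphs

The crossings shared by two given Seifert circles form a *class*. Let $\Gamma$ be the graph with the circles as vertices and the classes as edges. A crossing is nugatory exactly when it is the only member of a class that is a bridge of $\Gamma$. We need four observations.

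**(A)** *In a good drawing, the lowest and highest crossings of a bridge class are not plain.*

Suppose the lowest one were plain. A descending path would leave it on each side of the bridge. Neither path could meet the class again, so they would stay on different sides. But both must end at the source. The highest crossing is treated in the same way.

**(B)** *If $\Gamma$ is a tree, these are the only non-plain crossings.*

They number $2s-2$, and by (4.1) there are $2s-2-n_a$ non-plain crossings in all. It also follows that $n_a=0$ and that $W$ has $s$ cups. If each class $X$ has a single sign, then $\beta(W)$ is the same for all good drawings, namely

$$\beta(D)=c_+p+c_-\bar p+sh+(h-e)\sum_{X\ \mathrm{negative}}(|X|-2). \tag{5.1}$$

**(C)** Two classes at a circle *interleave* if two crossings of one separate two crossings of the other on that circle. They must then lie on opposite sides of it.

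Let $\Gamma$ be a tree. If an arc of a circle contains some, but not all, of its classes entirely and misses the rest, then the ends of that arc split $D$ as a connected sum. The groups of classes linked by chains of interleavings form a non-crossing partition, and one block of such a partition is an interval. So *in a prime diagram with $\Gamma$ a tree, all classes at a circle are linked by interleavings.*

**(D)** Whether a Seifert circle enters a crossing on the upper or lower strand is determined by the sign of the crossing and the side on which it lies. Reversing either one reverses the answer. So *$D$ is alternating exactly when, at each circle, the crossings on one side are all positive and those on the other side are all negative.*

### Alternating diagrams with $\Gamma$ a tree

Here $R$ is arbitrary. Let $D_-$ be obtained by smoothing all positive crossings. In $W$ these are parallel letters $\sigma$, and each joins different components of $D_-$. By Theorem 1(c), $\ell(W)$ is the coefficient of $v^{\beta(D)-c_+p}$ in $J(D_-)$.

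By (C) and (D), $D_-$ is a split union of circles and connected sums of closed two-strand braids $\sigma^{-m}$, with $m\ge2$. The two-strand formula of [3] gives, for such a braid,

$$T_m=\sum_\xi\pm\,d_\xi\,v^{m(2C_\lambda-C_\xi)},$$

summed over the constituents of $R\otimes R$ with multiplicity. The term $\xi$ has degree $2mC_\lambda-\frac m2|\xi|^2-(m-2)(\xi,\rho)$. This has its unique maximum at $\xi=\nu$, which occurs once. So $T_m\sim\pm v^{m\bar p+2h+(m-2)(h-e)}$, and

$$J(D_-)=d^{\,s}\prod_{X\ \mathrm{negative}}\frac{T_{|X|}}{d^2}\ \sim\ \pm v^{\beta(D)-c_+p}.$$

Thus $\ell(W)=\pm1$. The same applies to the mirror diagram, so $D$ is tight.

### The converse for complex representations

Now let $e>0$ and let $D$ be tight.

*Step 1: $\Gamma$ is a tree.* Suppose a class consists of one crossing $x$, between circles $S$ and $S'$. Choose a face with a corner at $x$ between an edge $xy$ of $S$ and an edge $xz$ of $S'$. Then $y\neq z$. Give $S$ its minimum at $y$ and its maximum at $x$. Give $S'$ its minimum at $x$ and its maximum at $z$. By the Appendix, this extends to a good drawing, which has $n_a\ge1$. Then (4.1) and (4.2) contradict tightness.

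So every class of a tight diagram has at least two crossings. If $\Gamma$ is not a tree, then $c\ge2s$, and (4.1) provides a plain crossing. By Theorem 1(b), smoothing it lowers the span by exactly $\kappa+h-e$. The new diagram has the same $\Gamma$, is reduced by (A), and is tight. This could be repeated indefinitely, which is impossible.

From now on $\Gamma$ is a tree. A class between $S$ and $S'$ cuts the annulus between these circles into *sectors*. Nothing inside a sector connects $S$ to $S'$. So each sector contains a face that touches both of its bounding crossings $y,t$.

By the Appendix, we may take this face as the outer face, $y$ as the source and $t$ as the sink. The minima of $S$ and $S'$ then lie side by side. If $y$ is negative, the state just above it is $\sigma_2^{-1}(\cup\otimes\cup)=\sigma_1\Omega$, and

$$\hat\sigma_1\hat\Omega\simeq|{+}{+}{-}{-}\rangle. \tag{5.2}$$

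*Step 2: each class has a single sign.* Otherwise choose a sector with $y$ negative and $t$ positive. All crossings of the class except $y$ are then parallel letters of $W$. Delete them, using Theorem 1(b). Above $y$, the first two strands now belong to a part of the diagram disjoint from that of the last two. This part is an invariant functional, so it vanishes on $|{+}{+}\rangle$, which has nonzero weight. By (5.2), $\ell(W)=0$, a contradiction.

*Step 3: classes of equal sign do not interleave.* By mirror symmetry it suffices to treat negative classes. Theorem 1(b) shows that $\deg J(D_-)$ equals the expression (5.1) for $D_-$. Both quantities behave in the same way under split union and connected sum. Hence every prime summand $E$ of a component of $D_-$ has $\deg J(E)=\beta(E)$. Interleaving classes lie in the same summand, so it is enough to show that $E$ has at most two Seifert circles.

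Otherwise some circle $S$ of $E$ carries at least two classes. Classes on one side of $S$ do not interleave, so one of them, $X$, is an interval among the crossings on that side. By (C), two consecutive crossings $y,t\in X$ bound an arc $I$ of $S$ that contains crossings, all of them on the other side. Also by (C), no class lies entirely in $I$.

Use the sector along $I$ to make $y,t$ the source and sink. The other crossings of $X$ are plain, and we delete them. This preserves the equality $\deg J=\beta$, and now $X=\{y,t\}$.

Redraw with the outer face in the *other* sector, and with source $y$ and sink $t$. Choose the heights on $S$ so that the crossings inside $I$ are higher than those inside the complementary arc. Say $S$ is the left circle at the source; the other case is symmetric. Then $I$ is the right arc of $S$. It starts on the second strand of (5.2), with the vector $|+\rangle$.

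Delete the plain crossings on $I$ by Theorem 1(b). Each class that meets $I$ has its lowest crossing off $I$ and its highest on $I$. So the first remaining crossing on $I$ is the maximum of a circle lying to the left of $I$. Its operator is

$$(\cap\otimes1)\sigma_2^{-1}=(1\otimes\cap)\sigma_1,$$

with $I$ as the third strand. Thus $|+\rangle$ enters the right foot of a cap. Since $\hat\cap\simeq\langle{+}{-}|$, we get $\ell=0$, a contradiction.

Finally, consider a prime summand of $D$. By (C), the classes at each circle are linked by interleavings. Each interleaving reverses the side and, by Step 3, the sign. By (D), the summand is alternating. We have proved:

**Theorem 4.** *A connected reduced diagram attains equality in (1.2) if and only if it is a connected sum of alternating diagrams and, when $R$ is complex, $\Gamma$ is a tree. Both extreme coefficients are then $\pm1$. For an alternating diagram with $\Gamma$ a tree, and any $R$,*

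$$\max\deg V_R=c_-\kappa+(s-w)h+(h-e)\sum_{X\ \mathrm{negative}}(|X|-2). \tag{5.3}$$

*The lowest degree is obtained from the mirror diagram.*

A connected reduced alternating diagram represents a fibered link exactly when $\Gamma$ is a tree [23]. This gives the description of equality stated after (1.2).

In the situations of (3.2) and (5.3), the span has the form $c\kappa+(c+2)h-\delta e$, where $\delta$ is independent of $G$ and $R$. Here $c$ is the crossing number, since the diagrams are reduced and alternating.

To identify $\delta$, take the defining representation of $SU(N)$, for which $(\kappa,h,e)=(1,N-1,N-2)$. Then $V_R$ is $d$ times the HOMFLY polynomial $P(a,z)$ at $a=v^N$, $z=v-v^{-1}$. Comparing the terms linear in $N$ gives $\operatorname{span}_aP=c-\delta$. Murasugi [11] proved that $\operatorname{span}_aP=2(b-1)$ for two-bridge and fibered alternating links, where $b$ is the braid index. Hence $\delta=c+2-2b$.

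**Theorem 5.** *Let $L$ be a non-split two-bridge link or a fibered alternating link, with crossing number $c$ and braid index $b$. For every $G$ and $R$,*

$$\boxed{\ \operatorname{span}V_R[L]=c\,(\lambda,\lambda+\bar\lambda)+(c+2)\,(2\lambda-\nu,\rho)+2b\,(\nu,\rho)\ } \tag{5.4}$$

*and both extreme coefficients are $\pm1$.*

The right side is at least $c\kappa+2h$, while the unknot has span $2h$. So each single invariant $V_R$ detects the unknot in these two families, and takes any given value on only finitely many of their members.

## 6. Some examples

The constants (1.1) are easily found.

| $G$ | $R$ | $\kappa$ | $h$ | $e$ |
|---|---|---|---|---|
| $SU(N)$ | one row of $n$ boxes | $n^2$ | $n(N-1)$ | $n(N-2)$ |
| $SU(3)$ | Dynkin labels $(m,n)$ | $(m+n)^2$ | $2(m+n)$ | $\lvert m-n\rvert$ |
| $SO(N)$, $N\ge5$ | vector | $2$ | $N-2$ | $0$ |
| $Spin(10)$ | $\mathbf{16}$ | $2$ | $10$ | $4$ |
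| $E_6$ | $\mathbf{27}$ | $2$ | $16$ | $8$ |
| $E_8$ | $\mathbf{248}$ | $4$ | $58$ | $0$ |

For the defining representation of $SU(N)$, inequality (1.2) reads

$$\operatorname{span}V_R\le 2c+2+2s(N-2).$$

At $N=2$ this is the Jones polynomial bound of [7]. As $N\to\infty$ it gives $\operatorname{span}_aP\le2(s-1)$, the bound of [10]. The same limit for $SO(N)$ gives the bound $c$ on the $a$-span of the Kauffman polynomial [9].

The next table covers the nontrivial knots calculated in [3], now for arbitrary $G$ and $R$. It also includes $8_{18}$, the closure of $(\sigma_1\sigma_2^{-1})^4$, which is not arborescent.

| knot | $b$ | span of $V_R$ |
|---|---|---|
| $3_1$ | 2 | $3\kappa+5h-e$ |
| $4_1$ | 3 | $4\kappa+6h$ |
| $5_1$ | 2 | $5\kappa+7h-3e$ |
| $5_2$ | 3 | $5\kappa+7h-e$ |
| $6_1$ | 4 | $6\kappa+8h$ |
| $7_1$ | 2 | $7\kappa+9h-5e$ |
| $7_2$ | 4 | $7\kappa+9h-e$ |
| $8_{18}$ | 3 | $8\kappa+10h-4e$ |

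For instance, $8_{18}$ is amphichiral, so in the $\mathbf{27}$ of $E_6$ its invariant runs from $\pm v^{-72}$ to $\pm v^{72}$. For two-strand torus knots and $SU(3)$, our $\nu$ agrees with the minimizing weight found in [13].

Formula (5.4) does not extend to all alternating links. Take the positive pretzel link $P(2,2,2,2)$, with parallel strands in each column. It has $c=8$ and $s=b=4$, and $\Gamma$ is a square. For the defining representation of $SU(N)$, apply the HOMFLY skein relation in each column. Up to a power of $v$, this gives

$$V_R=(d+zv^N)^4+z^4(d^2-1),\qquad z=v-v^{-1}.$$

The bound (1.2) is $8N+2$. The span is $18$ at $N=2$, which attains it, and $8N$ for $N\ge3$, which does not. Both facts agree with Theorem 4.

## 7. Conclusions

The extreme terms of the invariants of four-plats are now known, up to sign, for every compact simple group and every irreducible representation, including those whose tensor squares have multiplicities. The same holds for fibered alternating links, which include reduced alternating closed braids on any number of strands. Inequality (1.2) applies to all connected reduced diagrams, and its cases of equality are classified.

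The method does not give the interior coefficients, and we have used one colour on all components. For complex $R$, the exact degree of a general alternating link is left open. The last example shows that it is not always given by (5.4).

## Appendix

We use the following standard result [24]. Suppose a plane graph is oriented acyclically, with one source and one sink, both on the outer face. Then every face is bounded by two directed paths, and the graph can be redrawn, with the same embedding, so that all edges rise strictly.

Let $D$ be connected and reduced, with $c>0$. Its graph has no loops or cut vertices. Each Seifert circle is a simple cycle in it.

Choose a face $f$ as the outer face. The *depth* of a Seifert circle is the number of other circles that enclose it. Let $D_k$ be the union of the circles of depth at most $k$. It is obtained from $D$ by deleting everything strictly inside the circles of depth $k$.

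Deleting the inside of a cycle preserves two-connectedness. Indeed, a path through the inside can be rerouted along the cycle, avoiding any one given vertex. So each $D_k$ is two-connected, and each circle of depth $k$ bounds a face of $D_k$.

Let $H$ be a connected union of Seifert circles, each having an edge on $f$. Then $H\subset D_0$. Suppose the vertices of $H$ have distinct heights, with just one local minimum and one local maximum, both on $f$.

A proper subgraph with at least two vertices in a two-connected graph can be enlarged by a path that meets it only in two distinct endpoints. By adding such paths, enlarge $H$ to $D_0$, then to $D_1$, and so on. Give the new vertices on each path distinct heights, varying monotonically between those of its ends. This creates no new local extremum.

At stage $D_k$ the quoted result applies. It shows that each circle of depth $k$, being the boundary of a face, has one minimum and one maximum. At the last stage it supplies the drawing.

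**Lemma.** *Any such heights on $H$ extend to $D$ and give a good drawing with outer face $f$, in which every edge rises from its lower to its higher endpoint.*

In particular, good drawings exist. Take for $H$ the Seifert circle through an edge of $f$, and make the two ends of that edge its minimum and maximum.

## References

1. E. Witten, Commun. Math. Phys. **121** (1989) 351.
2. N. Reshetikhin and V. Turaev, Commun. Math. Phys. **127** (1990) 1.
3. P. Rama Devi, T. R. Govindarajan and R. K. Kaul, *Three dimensional Chern–Simons theory as a theory of knots and links III: Compact semi-simple group*, Nucl. Phys. **B402** (1993) 548.
4. S. Nawata, P. Ramadevi and Zodinmawia, arXiv:1302.5143.
5. P. Wedrich, *q-holonomic formulas for colored HOMFLY polynomials of 2-bridge links*, J. Pure Appl. Algebra **223** (2019); W. Yuasa, arXiv:1609.07289.
6. H. Fang and T. Zhou, arXiv:2610.00303.
7. L. Kauffman, Topology **26** (1987) 395; K. Murasugi, ibid. 187; M. Thistlethwaite, ibid. 297.
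8. T. Lê, arXiv:math/0407521; O. Dasbach and X.-S. Lin, arXiv:math/0604230.
9. M. Thistlethwaite, Topology **27** (1988) 311.
10. H. Morton, Math. Proc. Camb. Phil. Soc. **99** (1986) 107; J. Franks and R. Williams, Trans. AMS **303** (1987) 97.
11. K. Murasugi, Trans. AMS **326** (1991) 237.
12. H. Wu, arXiv:1102.0586; R. van der Veen, arXiv:1501.00123.
13. S. Garoufalidis and T. Vuong, arXiv:1310.7143.
14. M. Harper and E. Kalfagianni, arXiv:2508.15153.
15. E. Berry, R. Guo, J. Higgins, E. Perez and H. Zaslow, arXiv:2611.11685.
16. M. Kashiwara, Duke Math. J. **63** (1991) 465.
17. L. Ng, Algebr. Geom. Topol. **5** (2005) 1637; T. Kálmán, Proc. AMS **136** (2008) 2969.
18. K. Murasugi and J. Przytycki, Math. Proc. Camb. Phil. Soc. **106** (1989) 273; Mem. AMS **106** (1993), no. 508.
19. T. Lê, Duke Math. J. **102** (2000) 273.
20. S. Neshveyev and L. Tuset, *Compact Quantum Groups and Their Representation Categories*, SMF, 2013, Chapter 2.
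21. K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Ann. Math. **85** (1967) 383.
22. V. Turaev, Enseign. Math. **33** (1987) 203; W. B. R. Lickorish, *An Introduction to Knot Theory*, Springer, 1997, Chapter 5.
23. K. Murasugi, Amer. J. Math. **85** (1963) 544; P. Cromwell, J. London Math. Soc. **39** (1989) 535.
24. G. Di Battista, P. Eades, R. Tamassia and I. Tollis, *Graph Drawing*, Prentice Hall, 1999, Chapters 4 and 6.
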